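# Stochastic conservation laws on moving hypersurfaces: rough coefficients and a sharp threshold for boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness, $L^1$-contraction and path continuity for stochastic scalar conservation laws on moving hypersurfaces with $L^1$ data. The flux may be $BV$ in space, need not be divergence free, and may grow arbitrarily fast. The noise may be multiplicative, infinite dimensional, $\frac12$-Hölder in the unknown and discontinuous in space. For smooth additive noise we show that a bound $|\partial_uf|\le A(|u|)$ keeps bounded data bounded if and only if $\int^\infty A^{-1/2}=\infty$.

## 1. Introduction

Let $M$ be a closed smooth $n$-dimensional Riemannian manifold. Let $\Gamma_t=G(t,M)\subset\mathbb R^{n+1}$, $0\le t\le T$, be a moving hypersurface with velocity $v=\partial_tG$. We study
$$\dot u+u\,\nabla_{\Gamma_t}\!\cdot v+\nabla_{\Gamma_t}\!\cdot f(t,x,u)=\sigma(t,x,u)\,\dot W .$$
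Here $f$ is tangential, $\sigma$ is $\ell^2$-valued, and $W$ is a sequence of independent Brownian motions for a filtration satisfying the usual conditions.

Let $\mu_t=J(t,x)\,dx$ be the pull-back of surface measure. Write $f=D_xG\,F$, $\kappa=\partial_tJ/J$ and $\operatorname{div}_tF=J^{-1}\operatorname{div}(JF)$. On $Q=[0,T]\times M$ the equation becomes
$$d(Ju)+\operatorname{div}\big(JF(t,x,u)\big)\,dt=J\sigma(t,x,u)\,dW,\qquad u(0)=u_0. \tag{1}$$
We identify $L^1(\Gamma_t)$ with $L^1(\mu_t)$.

### Previous results

The deterministic theory is due to Dziuk–Kröner–Müller [DKM] and Lengeler–Müller [LM].

The only stochastic result on moving hypersurfaces that I know is that of Chen and Zhang [CZ]. They obtain a unique, almost surely bounded entropy solution under the following assumptions:

- the surfaces are $C^3$ and $u_0\in L^\infty$;
- there is one Brownian motion, and $\sigma\in C^4$ does not depend on $u$;
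- $f\in C^2$ is divergence free, $|\partial_uf|\le L(1+|u|)$, and its other derivatives satisfy growth bounds.

Their $L^1$ stability estimate carries the random factor $C\exp\big(C(1+\|u_1\|_\infty+\|u_2\|_\infty)\big)$.

Multiplicative noise was treated on the torus by Debussche–Vovelle [DV], and on a fixed manifold by Galimberti–Karlsen [GK]. They assume a regular, divergence-free flux of polynomial growth, and at least
$$|\sigma(x,\xi)-\sigma(y,\zeta)|^2\le C\big(d(x,y)^2+|\xi-\zeta|\,h(|\xi-\zeta|)\big),\qquad h(0+)=0 .$$
Gess–Hofmanová [GH] treat $L^1$ data on the torus. Spatially rough fluxes have been studied without noise [CDDG] and with transport noise [GM].

### Results

Put $I_R=[-R,R]$, $a=\partial_\xi F$ and $b=-\kappa\xi-\operatorname{div}_tF(t,\cdot,\xi)$. The coefficients are deterministic and Borel. We assume the following for every $R$.

- **(G)** $J$ is positive and Lipschitz on $Q$.
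- **(F1)** $F(t,x,\cdot)\in C^1$. On $Q\times I_R$, $F$ and $a$ are bounded and $\partial_\xi a\in L^1$.
- **(F2)** $b$ is a function, locally absolutely continuous in $\xi$, with $\partial_\xi b\in L^1(Q\times I_R)$ and $|b|\le L(1+|\xi|)$.
- **(F3)** On $Q\times I_R$, $D_xa$ is a finite measure. It is absolutely continuous with respect to $\pi_R\otimes d\xi$ for some finite measure $\pi_R$ on $Q$.
- **(S1)** $|\sigma(t,x,\xi)|\le g(t,x)+L|\xi|$ with $g\in L^2(Q)$.
- **(S2)** $|\sigma(t,x,\xi)-\sigma(t,x,\zeta)|^2\le C_R|\xi-\zeta|$ for $\xi,\zeta\in I_R$.
- **(S3)** For each compact subset $K$ of a chart and all small $h$,
$$\int_0^T\!\!\int_K\sup_{\xi\in I_R}|\sigma(t,x+h,\xi)-\sigma(t,x,\xi)|^2\,dx\,dt\le C_{R,K}|h| .$$

Condition (G) allows $C^{1,1}$ surfaces, and (F3) holds if $\nabla_xa\in L^1_{\rm loc}$. All the flux conditions hold for $F=Y(t,x)k(u)$ with any $k\in C^2$ and any bounded $Y\in L^1(0,T;BV)$ with $\operatorname{div}_tY=0$. The noise conditions hold for:

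- every $\sigma$ that is jointly $\frac12$-Hölder in $(x,u)$ and has linear growth, uniformly in $t$;
- $\sigma=\mathbf 1_E(x)\sqrt{|u|}$, with $E$ of finite perimeter;
- additive noise in $L^2(0,T;H^{1/2}(M;\ell^2))$.

Kinetic solutions are defined in Section 2.

**Theorem 1.** *Assume (G), (F1)–(F3) and (S1)–(S3). For every $u_0\in L^2(\Omega,\mathcal F_0;L^1(M))$, equation (1) has a unique kinetic solution. It has paths in $C([0,T];L^1(M))$ and is the limit in $L^1(\Omega\times Q)$ of the viscous approximations (11).*

*For two solutions put $D(t)=\|(u_1-u_2)^+(t)\|_{L^1(\Gamma_t)}$. Then*
$$\mathbb E D(t)\le \mathbb E D(0),\qquad \lambda\,\mathbb P\big(\sup_tD(t)>\lambda\big)\le\mathbb E D(0)\quad(\lambda>0).$$
*If $\sigma$ does not depend on $u$, then almost surely $D(t)\le D(0)$ for all $t$.*

*If $2\le p<\infty$, $g\in L^p(Q)$ and $u_0\in L^p(\Omega\times M)$, then $\sup_t\mathbb E\|u(t)\|_p^p<\infty$.*

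**Theorem 2.** *Let $A:[0,\infty)\to[1,\infty)$ be nondecreasing.*

*(a) Suppose $\int_0^\infty A^{-1/2}=\infty$. Assume (G), (F1)–(F3) and $|a(t,x,\xi)|\le A(|\xi|)$. Let $\sigma=\sigma(t,x)$ be bounded in $C^3(M;\ell^2)$ uniformly in $t$, and let $u_0\in L^\infty(M)$. Then $\sup_t\|u(t)\|_\infty<\infty$ almost surely.*

*(b) Suppose $\int_0^\infty A^{-1/2}<\infty$, and let $T,\delta>0$. There are a fixed smooth closed surface in $\mathbb R^3$, a constant $u_0$, and a $C^\infty$ divergence-free flux with $|a(t,x,\xi)|\le A(|\xi|)$ with the following property. With one Brownian motion and $\sigma(x)=x_1$,*
$$\mathbb P\big(u\notin L^\infty(Q)\big)\ge1-\delta .$$

The assumptions of [CZ] imply those of both Theorem 1 and Theorem 2(a), and their solution coincides with ours (Section 2). Thus their stability factor can be replaced by $1$. Boundedness extends from quadratic to cubic fluxes, and it can fail when $|\partial_uf|\lesssim1+|u|^{2+\varepsilon}$. To my knowledge, Theorem 2 and the noise class (S2)–(S3) are new even on a fixed space.

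The exponent in (S2) is optimal. For $F=0$, $J=1$ and $\sigma=|u|^\gamma\wedge1$ with $0<\gamma<\frac12$, equation (1) contains Girsanov's classical example of nonuniqueness. I do not claim that (S3) is optimal. Theorem 2 concerns the size of $\partial_uf$ only: the spatial derivatives of the flux in (b) grow rapidly in $u$.

**Method.** We use the kinetic reduction of Perthame [P] and of [DV]. When doubling variables we mollify $x$ and $\xi$ at the *same* scale. The flux error is then a DiPerna–Lions commutator [DL], whose limit does not depend on the shape of the $\xi$-kernel. A kernel of Yamada–Watanabe type [YW] can therefore absorb both critical noise errors. The shape of the $x$-kernel remains free, and we use it for the $BV$ part as in Ambrosio [Am].

## 2. Kinetic solutions

Let $\mathcal K$ be the set of $\chi\in L^\infty(M\times\mathbb R;[0,1])$ that are nonincreasing in $\xi$. It is weak-$*$ compact and metrizable. For a $\mathcal K$-valued process write
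$$\bar\chi=1-\chi,\qquad \langle\chi,\varphi\rangle_t=\iint\chi\varphi\,d\mu_t\,d\xi,\qquad \nu_t=-\partial_\xi\chi(t)\,\mu_t .$$
The measure $\nu_t$ is nonnegative, and its $x$-marginal is at most $\mu_t$. Put
$$\mathcal L=\partial_t+a\cdot\nabla_x+b\,\partial_\xi,\qquad \Xi_R=\{R\le|\xi|\le2R\},\qquad \chi_0=\mathbf 1_{u_0>\xi}.$$

**Definition.** A *generalized solution* is a progressively measurable $\mathcal K$-valued process $\chi$ with $\chi-\mathbf 1_{0>\xi}\in L^1(\Omega\times Q\times\mathbb R)$, together with an adapted random Radon measure $m\ge0$ on $Q\times\mathbb R$, satisfying two conditions. First,
$$\mathbb E\,m(Q\times I_R)<\infty\ \text{ for all }R,\qquad \lim_{R\to\infty}R^{-1}\mathbb E\,m(Q\times\Xi_R)=0. \tag{2}$$
Second, with $q=m-\frac12|\sigma|^2\nu_t\,dt$, for each $\varphi\in C_c^\infty([0,T)\times M\times\mathbb R)$, almost surely
$$\langle\chi_0,\varphi(0)\rangle_0+\int_0^T\langle\chi,\mathcal L\varphi\rangle_t\,dt+\int_0^T\nu_t(\sigma\varphi)\,dW=\int\partial_\xi\varphi\,dq. \tag{3}$$
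A process $u$ is a *kinetic solution* if $\mathbf 1_{u>\xi}$ is a generalized solution. We may assume that $m$ does not charge $t=T$.

This is the formulation of [DV, GK], with a weak decay condition (2) of the kind used in [GH].

It also covers the solution of [CZ]. With their shift $\varrho$ set to zero, their entropy inequalities are the usual ones. These give (3) in the standard way [DV], the dissipation of a convex entropy $S$ being $\int S''dm$. Their $L^\infty$ bound has finite moments, so the choice $S=\xi^2$ gives $\mathbb E\,m(Q\times\mathbb R)<\infty$, and hence (2).

Differentiating the definition of $b$ in $\xi$ gives
$$\partial_tJ+\operatorname{div}(Ja)+J\partial_\xi b=0. \tag{4}$$
Hence $\bar\chi$ satisfies (3) with datum $\bar\chi_0$ and with the signs of the last two terms reversed.

**Traces in time.** A generalized solution has, almost surely, weak-$*$ essential one-sided limits $\chi^\pm(t)\in\mathcal K$ at every $t$. We set $\chi^-(0)=\chi_0$ and $\chi^+(T)=\chi^-(T)$. For $\varphi\in C_c^\infty(M\times\mathbb R)$, almost surely for all $t$,
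$$\langle\chi^+(t),\varphi\rangle_t=\langle\chi_0,\varphi\rangle_0+\int_0^t\langle\chi,\mathcal L\varphi\rangle_s ds+\int_0^t\nu_s(\sigma\varphi)\,dW-\int_{[0,t]}\partial_\xi\varphi\,dq. \tag{5}$$
Indeed, the right side is adapted and càdlàg, and by (3) it equals $\langle\chi(t),\varphi\rangle_t$ for a.e. $t$. Apply this to a countable dense family of $\varphi$, and use the compactness of $\mathcal K$ and the continuity of $J$.

**A maximal inequality.** Let $Z\ge0$ be adapted and càdlàg. Suppose $Z(t)\le\mathcal E+\mathcal M(t)$ for all $t$, where $\mathcal E$ is an integrable random variable and $\mathcal M$ is a continuous martingale starting at $0$. Optional stopping gives
$$\mathbb EZ(t)\le\mathbb E\mathcal E,\qquad\lambda\,\mathbb P(\sup_tZ>\lambda)\le\mathbb E\mathcal E. \tag{6}$$

**Tails.** Let $\theta$ be smooth, even and nonincreasing on $\mathbb R_+$, with $\theta=1$ on $I_{5/4}$ and $\theta=0$ off $I_{7/4}$. For $R\ge1$ put $\theta_R=\theta(\cdot/R)$, so that $|b\theta_R'|\le C\mathbf 1_{\Xi_R}$. Define
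$$e_R=\int_{Q\times\Xi_R}|\chi-\mathbf 1_{0>\xi}|+R^{-1}|q|(Q\times\Xi_R).$$
Then $\mathbb Ee_R\to0$. This follows from (2), from the bound $R^{-1}|\sigma|^2\le C(g^2/R+|\xi|)$ on $\Xi_R$, and from the identity $\nu_t(|\xi|)=\langle|\chi-\mathbf 1_{0>\xi}|,1\rangle_t$.

**Lemma 3.** *Almost surely, $\sup_t\int_{M\times\{|\xi|>R\}}|\chi^\pm(t)-\mathbf 1_{0>\xi}|\to0$ as $R\to\infty$.*

*Proof.* Use (5) with $\varphi=\mathbf 1_{\xi>0}(\theta_{R'}-\theta_R)\ge0$, where $R'>R$. Then (6) applies with
$$\mathcal E=\int(u_0-R)^+d\mu_0+C(e_R+e_{R'}).$$
Let $R'\to\infty$ and then $R\to\infty$. This gives convergence in probability for $\xi>0$. Use $\bar\chi$ for $\xi<0$, and take left limits for $\chi^-$. Monotonicity in $R$ gives almost sure convergence. ∎

## 3. Comparison

**Proposition 4.** *Let $\chi_1,\chi_2$ be generalized solutions. Put $D^\pm(t)=\langle\chi_1^\pm\bar\chi_2^\pm,1\rangle_t$ and $D_0=\int(u_{1,0}-u_{2,0})^+d\mu_0$. Then*
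$$\mathbb ED^+(t),\qquad\lambda\,\mathbb P\big(\sup_{t\ge0}D^+(t)>\lambda\big),\qquad\lambda\,\mathbb P\big(\sup_{t>0}D^-(t)>\lambda\big)$$
*are all at most $\mathbb ED_0$.*

*Proof.* Fix $R\ge1$ and $\delta>0$. In a chart, $J$ denotes the density of $\mu_t$ with respect to Lebesgue measure. Then (4) holds with the Euclidean divergence.

**Step 1: the spatial kernels.** By (F3), in a chart and for $|\xi|<2R$,
$$D_xa=\nabla a\,dt\,dx\,d\xi+\Theta\,\pi(dt,dx)\,d\xi ,$$
where $\pi$ is singular to $dt\,dx$. By (4), $\operatorname{div}a$ is a function. So $\operatorname{div}a=\operatorname{tr}\nabla a$ and $\operatorname{tr}\Theta=0$. For a smooth probability density $\rho$ supported in the unit ball, set
$$\Lambda(\rho)(t,x)=\int_{I_{2R}}\int|\Theta(t,x,\xi)z\cdot\nabla\rho(z)|\,dz\,d\xi .$$

We claim that there are such densities $\rho_j$ and a finite smooth partition of unity $(\phi_j)$ on $Q$, with each $\phi_j$ supported over one chart, such that
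$$\sum_j\int\phi_jJ\,\Lambda(\rho_j)\,d\pi\le\delta. \tag{7}$$

We use Alberti's theorem [Al]: for a vector-valued $BV$ function $Y$, the density of $D^sY$ with respect to $|D^sY|$ has rank one almost everywhere.

Let $(h_i)$ be dense in $C(I_{2R})$. For each $l$, the function $(\int ah_i\,d\xi)_{i\le l}$ belongs to $L^1(0,T;BV_{\rm loc})$. Apply Alberti's theorem to it at a.e. time. It follows that, for $\pi$-a.e. $(t,x)$, the rows of all the matrices $\int\Theta h_i\,d\xi$ are multiples of a single unit vector $\mathsf n(t,x)$. Hence $\Theta=\eta(t,x,\xi)\otimes\mathsf n(t,x)$ for a.e. $\xi$. Since the trace vanishes, $\eta\perp\mathsf n$.

At such a point take $\mathsf n$ as the first coordinate vector, and put $\rho^s(z)=s^{-1}\rho(z_1/s,z')$ for $0<s\le1$. Then $\Lambda(\rho^s)=s\Lambda(\rho)$. So $\inf_j\Lambda(\rho_j)=0$ holds $\pi$-a.e. for any $C^1$-dense sequence of densities $(\rho_j)$.

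Let $\phi$ be a member of a finite partition of unity subordinate to charts. By dominated convergence,
$$\int\phi J\min_{j\le l}\Lambda(\rho_j)\,d\pi\to0\qquad(l\to\infty).$$
The first minimizing index defines a Borel map into the vertices of the simplex. This map is a $\pi$-a.e. limit of smooth simplex-valued maps $(p_1,\dots,p_l)$. The functions $\phi p_j$ then give (7).

**Step 2: the product formula.** Write $X=(x,\xi)$ and $Y=(y,\zeta)$. Let $\langle\!\langle\cdot\rangle\!\rangle_t$ denote integration against $d\mu_t(x)\,d\xi\,d\mu_t(y)\,d\zeta$. For smooth compactly supported $\Phi(t,X,Y)$ put
$$Z(t)=\langle\!\langle\chi_1^+(X)\bar\chi_2^+(Y)\Phi\rangle\!\rangle_t,\qquad \Phi_1=\langle\bar\chi_2^+,\Phi(t,X,\cdot)\rangle_t,\qquad\Phi_2=\langle\chi_1^-,\Phi(t,\cdot,Y)\rangle_t,$$
$$\mathcal T=\big\langle\!\big\langle\chi_1(X)\bar\chi_2(Y)\big(\partial_t+a(X)\cdot\nabla_x+a(Y)\cdot\nabla_y+b(X)\partial_\xi+b(Y)\partial_\zeta\big)\Phi\big\rangle\!\big\rangle_t .$$
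Then
$$\begin{aligned}Z(t)={}&Z(0-)+\mathcal M(t)+\int_0^t\mathcal T\,ds-\int_{[0,t]}\partial_\xi\Phi_1\,dq_1+\int_{[0,t]}\partial_\zeta\Phi_2\,dq_2\\&-\int_0^t\!\!\iint\sigma(X)\cdot\sigma(Y)\,\Phi\,d\nu_1\,d\nu_2\,ds,\end{aligned}\tag{8}$$
where $\mathcal M=\int\big(\nu_1(\sigma\Phi_1)-\nu_2(\sigma\Phi_2)\big)dW$ is a square-integrable martingale.

For tensor products $\Phi$, this is Itô's product rule applied to (5). The one-sided limits in $\Phi_1,\Phi_2$ account for common jumps. The general case follows by density in $C^1$. By mollification, $\Phi$ may also contain factors that are only Lipschitz in $(t,x)$.

Let $\psi\in C_c^\infty(\mathbb R)$ be a probability density, to be chosen in Step 3. We take
$$\Phi=\sum_j\frac{\phi_j(t,x)}{J(t,x)}\,\theta_R(\xi)\,\rho_{j,\varepsilon}(x-y)\,\psi_\varepsilon(\xi-\zeta),$$
where $\rho_{j,\varepsilon}=\varepsilon^{-n}\rho_j(\cdot/\varepsilon)$, $\psi_\varepsilon=\varepsilon^{-1}\psi(\cdot/\varepsilon)$, and each term is written in its own chart.

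Let $\Phi'=(\partial_\xi+\partial_\zeta)\Phi$, which is $\Phi$ with $\theta_R'$ in place of $\theta_R$. Integration by parts gives
$$\partial_\xi\Phi_1=\nu_2^+(\Phi)+\langle\bar\chi_2^+,\Phi'\rangle_t,\qquad\partial_\zeta\Phi_2=-\nu_1^-(\Phi)+\langle\chi_1^-,\Phi'\rangle_t .$$
For small $\varepsilon$, both terms containing $\Phi'$ are bounded by $CR^{-1}\mathbf 1_{\Xi_R}$. The constant is independent of the kernels and of the partition, because $\sum\phi_j=1$.

The remaining terms containing $m_1,m_2$ are nonpositive. The remaining terms containing $\sigma$ form a square. Hence
$$Z(t)\le Z(0-)+\mathcal M(t)+\int_0^T|\mathcal T|\,ds+\mathcal N+C(e_R^1+e_R^2), \tag{9}$$
where
$$\mathcal N=\frac12\int_0^T\!\!\iint|\sigma(X)-\sigma(Y)|^2\,\Phi\,d\nu_1\,d\nu_2\,ds .$$

**Step 3: the noise error.** Put $[\psi]=\sup_r(1+|r|)\psi(r)$. For small $\varepsilon$, (S2) gives, on the support of $\Phi$,
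$$|\sigma(X)-\sigma(Y)|^2\psi_\varepsilon(\xi-\zeta)\le2[\psi]\Big(C_{2R}+\varepsilon^{-1}\sup_{I_{2R}}|\sigma(t,x,\cdot)-\sigma(t,y,\cdot)|^2\Big).$$
The right side does not depend on $\xi,\zeta$, and $|x-y|\le\varepsilon$. So (S3) gives $\mathcal N\le C_*[\psi]$, with $C_*$ independent of $\psi$ and of small $\varepsilon$.

Since $\int dr/(1+|r|)=\infty$, there are probability densities with arbitrarily small $[\psi]$. Fix one for which $\mathcal N\le\delta$.

**Step 4: the transport error.** Consider one term of $\Phi$. Drop the index $j$ and put $\alpha=\phi/J$. Its contribution to $\mathcal T$ is the Lebesgue integral of $\chi_1(X)\bar\chi_2(Y)J(t,x)J(t,y)$ against
$$\begin{aligned}&\big[\theta_R(\partial_t\alpha+a(X)\cdot\nabla\alpha)+\alpha\, b(X)\theta_R'\big]\rho_\varepsilon\psi_\varepsilon\\&\quad+\alpha\theta_R\,(a(X)-a(Y))\cdot\nabla\rho_\varepsilon\,\psi_\varepsilon+\alpha\theta_R\,(b(X)-b(Y))\,\rho_\varepsilon\,(\psi_\varepsilon)' .\end{aligned}$$
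Substitute $Y=X-\varepsilon(z,r)$. All limits below are as $\varepsilon\to0$, in $L^1(\Omega\times(0,T))$. We use that $\bar\chi_2$ is bounded and that its translates converge in $L^1_{\rm loc}$. The first line converges to its value on the diagonal.

*The $a$-term.* We have
$$\varepsilon^{-1}\big(a(X)-a(X-\varepsilon(z,r))\big)=P_\varepsilon+P^s_\varepsilon .$$
Here $P_\varepsilon$ and $P_\varepsilon^s$ are the averages, over $s\in[0,1]$, of the translates by $s\varepsilon(z,r)$ of $\nabla a\,z+r\partial_\xi a$ and of $\Theta z\,\pi\otimes d\xi$ respectively.

The first part satisfies $P_\varepsilon\to\nabla a\,z+r\partial_\xi a$ in $L^1_{\rm loc}$, and
$$\iint(\nabla a\,z+r\partial_\xi a)\cdot\nabla\rho(z)\,\psi(r)\,dz\,dr=-\operatorname{div}a .$$
So $P_\varepsilon$ contributes $-\int\chi_1\bar\chi_2J^2\alpha\theta_R\operatorname{div}a\,dX$ in the limit.

For $P^s_\varepsilon$, bound $\chi_1\bar\chi_2$ by $1$ and move the translation onto the remaining continuous weight. The $L^1(0,T)$ norm of its contribution is at most $\int\phi J\Lambda(\rho)\,d\pi+o(1)$, uniformly in $\omega$.

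*The $b$-term.* Split $b(X)-b(Y)$ at the point $(x,\zeta)$. We have
$$\varepsilon^{-1}\big(b(x,\xi)-b(x,\xi-\varepsilon r)\big)\to r\partial_\xi b\quad\text{in }L^1_{\rm loc},\qquad\int r\psi'(r)\,dr=-1 .$$
So the first part contributes $-\int\chi_1\bar\chi_2J^2\alpha\theta_R\,\partial_\xi b\,dX$ in the limit.

For the second part, note that $\xi\mapsto\chi_1\theta_R$ has total variation at most $3$. Therefore
$$\int\Big|\int\chi_1\theta_R\,(\psi_\varepsilon)'(\xi-\zeta)\,d\xi\Big|\,d\zeta\le3 .$$
The $L^1(0,T)$ norm of the second part is thus at most
$$C\int_0^T\!\!\iint\phi(t,x)\,\rho_\varepsilon(x-y)\sup_{I_{2R}}|b(t,x,\cdot)-b(t,y,\cdot)|\,dx\,dy\,dt .$$
This tends to $0$ by continuity of translations in $L^1(dt\,dx;C(I_{2R}))$.

*Summation.* By (4),
$$J^2\big(\partial_t\alpha+a\cdot\nabla\alpha-\alpha\operatorname{div}a-\alpha\,\partial_\xi b\big)=J(\partial_t\phi+a\cdot\nabla\phi).$$
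These terms cancel on summing over $j$. Apart from the singular contributions, only $\langle\chi_1\bar\chi_2,b\theta_R'\rangle_t$ remains. We have $\chi_1\bar\chi_2\le\sum_i|\chi_i-\mathbf 1_{0>\xi}|$, so (7) gives
$$\limsup_{\varepsilon\to0}\mathbb E\int_0^T|\mathcal T|\,ds\le\delta+C\,\mathbb E(e^1_R+e^2_R). \tag{10}$$

**Step 5: conclusion.** Almost surely, for every $t$, $Z(t\pm)\to\langle\chi_1^\pm\bar\chi_2^\pm,\theta_R\rangle_t$ boundedly as $\varepsilon\to0$. Apply (6) to (9), and use (10) and Fatou's lemma. This proves the three bounds with $\theta_R$ in place of $1$, and with right side
$$\mathbb ED_0+2\delta+C\,\mathbb E(e_R^1+e_R^2).$$
Let $\delta\to0$ and then $R\to\infty$. ∎

**Corollary 5.** *Every generalized solution equals $\mathbf 1_{u>\xi}$ a.e., for an adapted process $u$ with paths in $C([0,T];L^1)$ and $u(0)=u_0$.*

*Proof.* Take $\chi_1=\chi_2=\chi$, so that $D_0=0$. Almost surely, $\chi^\pm(t)$ is then $\{0,1\}$-valued for all $t$. By Lemma 3, $\chi^\pm(t)=\mathbf 1_{u^\pm(t)>\xi}$, and the family $\{u^\pm(t)\}_t$ is uniformly integrable.

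Take jumps in (5). For $\phi$ in a countable dense subset of $C^\infty(M)$, integer $R$ and all $t$, we get
$$|\langle\chi^+(t)-\chi^-(t),\phi\,\theta_R\rangle_t|\le C\|\phi\|_\infty\, e_R .$$
Along a subsequence, $e_R\to0$ almost surely. Hence $u^+(t)=u^-(t)$ for all $t$.

So $t\mapsto\mathbf 1_{u^+(t)>\xi}$ is weak-$*$ continuous. Weak convergence of indicators to an indicator is strong in $L^1_{\rm loc}$. Uniform integrability now gives continuity in $L^1$. ∎

## 4. Proof of Theorem 1

**Approximation.** Let $T_N$ be truncation to $I_N$, and put $F^N=F(t,x,T_N\xi)$. The corresponding coefficients $a^N,b^N$ agree with $a,b$ for $|\xi|<N$, and $|b^N|\le C(1+|\xi|)$.

Let $\sigma^N$ be the mollification in $\xi$, at scale $1/N$, of $\sigma(t,x,T_N\xi)$. By (S2), it is Lipschitz in $\xi$ uniformly in $(t,x)$, and $\sigma^N\to\sigma$ uniformly on $Q\times I_R$. Also $|\sigma^N|\le g+L(1+|\xi|)$. Consider
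$$d(Ju^N)+\operatorname{div}\big(JF^N(u^N)\big)dt=N^{-1}\operatorname{div}(J\nabla u^N)\,dt+J\sigma^N(u^N)\,dW,\qquad u^N(0)=T_Nu_0. \tag{11}$$
As an equation for $u^N$ on the triple $H^1\subset L^2\subset H^{-1}$, its drift is
$$\langle\mathcal A(t,u),h\rangle=\int\Big[J\big(F^N(u)-N^{-1}\nabla u\big)\cdot\nabla(h/J)-\kappa uh\Big]dx .$$
This operator is Lipschitz from $H^1$ to $H^{-1}$. By Young's inequality it is monotone and coercive up to multiples of the squared $L^2$ norm. The noise coefficient is Lipschitz on $L^2$. The Krylov–Rozovskii theorem [KR] therefore gives a unique adapted solution
$$u^N\in L^2(\Omega;C([0,T];L^2))\cap L^2(\Omega\times(0,T);H^1).$$

Let $S\in C^2$ have bounded $S''$ and satisfy $S(c)=S'(c)=0$ for some $c$. Let $\phi\in C^\infty(Q)$. With $u=u^N$,
$$\begin{aligned}d\!\int S(u)\phi\,d\mu_t={}&\int\!\!\int_c^u\big[S'(\partial_t\phi+a^N\!\cdot\nabla\phi)+S''b^N\phi\big]d\xi\,d\mu_t\,dt+\int S'(u)\phi\,\sigma^N d\mu_t\,dW\\&+\int\Big[S''(u)\phi\big(\tfrac12|\sigma^N|^2-N^{-1}|\nabla u|^2\big)-N^{-1}S'(u)\nabla u\cdot\nabla\phi\Big]d\mu_t\,dt.\end{aligned}\tag{12}$$
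This is Itô's formula for $\int S(u)\phi J\,dx$, justified by first replacing $u$ with $e^{s\Delta}u$ and letting $s\to0$. The drift has been rewritten using $S(u)-uS'(u)=-\int_c^u\xi S''d\xi$ and the chain rule
$$\operatorname{div}_t[V(\cdot,u)]=(\operatorname{div}_tV)(\cdot,u)+\partial_\xi V(\cdot,u)\cdot\nabla u \tag{13}$$
for $V=\int_c^\xi S''F^N$. The chain rule follows by mollifying $JV$ in $x$ in charts, since $\partial_\xi V$ and $\operatorname{div}_tV$ are continuous in $\xi$.

**Estimates.** Put $m^N=N^{-1}|\nabla u^N|^2\delta_{u^N}(d\xi)\,d\mu_t\,dt$. Take $\phi=1$, $c=0$, and $S$ even and convex. Then
$$\begin{aligned}\int S(u(t))\,d\mu_t+\int_{[0,t]}S''dm^N\le{}&\int S(u_0)\,d\mu_0+\int_0^t\!\!\int S'(u)\sigma^Nd\mu_s\,dW\\&+C\int_0^t\!\!\int\big[(1+|u|)|S'(u)|+(1+g^2+u^2)S''(u)\big]d\mu_s\,ds .\end{aligned}$$
We make four choices of $S$.

1. Take $S=\sqrt{1+\xi^2}-1$. The bracket is at most $C(1+g^2+|u|)$. Squaring and using the inequalities of Doob and Gronwall, we bound $\sup_t\|u^N\|_1$ and $m^N(Q\times I_R)$ in $L^2(\Omega)$, uniformly in $N$.

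2. By de la Vallée Poussin's lemma, choose a superlinear $S$ with $S''$ bounded, $S'$ concave on $\mathbb R_+$, and $\mathbb E\int S(u_0)<\infty$. Then $\xi^2S''\le\xi S'\le2S$, so the bracket is at most $C(1+g^2+S(u))$. By Gronwall's inequality, $(u^N)$ is uniformly integrable on $\Omega\times Q$.

3. Choose $S$ with $\mathbf 1_{\Xi_R}\le RS''\le\mathbf 1_{\{R/2\le|\xi|\le3R\}}$. Then
$$\mathbb E\int S''dm^N\le C\,\mathbb E\int_M|u_0|\mathbf 1_{|u_0|\ge R/2}+C\,\mathbb E\int_Q|u^N|\mathbf 1_{|u^N|\ge R/2}+\frac CR .$$
By item 2, this tends to $0$ as $R\to\infty$, uniformly in $N$.

4. Take $S''=(|\xi|\wedge K)^{p-2}$. The bracket is at most $C_p(1+g^p+S(u))$. Under the $L^p$ assumptions, Gronwall's inequality and $K\to\infty$ bound $\sup_{N,t}\mathbb E\|u^N(t)\|_p^p$.

**The limit.** Along a subsequence, $\chi^N=\mathbf 1_{u^N>\xi}$ converges weak-$*$ to a progressively measurable $\mathcal K$-valued process $\chi$. By item 1, $\chi-\mathbf 1_{0>\xi}$ is integrable.

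Item 1, a diagonal argument and the Riesz theorem give a random Radon measure $m\ge0$ such that $m^N(\varphi)\rightharpoonup m(\varphi)$ in $L^2(\Omega)$ for all $\varphi\in C_c$. The measure $m$ is adapted because the filtration is right-continuous. It satisfies (2) by items 1 and 3.

For $h\in L^1(Q;C_0(\mathbb R))$ we have $\nu^N_t(h)\rightharpoonup\nu_t(h)$ in $L^1(\Omega\times(0,T))$. For smooth compactly supported $h$ this follows from $\nu_t(h)=\langle\chi,\partial_\xi h\rangle_t$, and the general case follows by density. This identifies the limit of the Itô correction.

Together with (S1), it also gives $\nu_t^N(\sigma^N\varphi)\rightharpoonup\nu_t(\sigma\varphi)$ in $L^2(\Omega\times(0,T);\ell^2)$. So the stochastic integrals converge weakly.

In (12) now take $\phi$ vanishing near $t=T$, $S'\in C_c^\infty$, and $c$ to the left of the support of $S'$. By item 1 and the Cauchy–Schwarz inequality, the term containing $\nabla u\cdot\nabla\phi$ is $O(N^{-1/2})$ in $L^1(\Omega)$. We obtain (3) for $\varphi=\phi S'$, and then for all $\varphi$ by density.

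Thus $\chi$ is a generalized solution. Corollary 5 gives a kinetic solution $u$ with continuous paths. Proposition 4 gives uniqueness and the two stability estimates.

Since $\chi$ is an indicator, $\chi^N\to\chi$ strongly, locally in $\xi$. By item 2, $u^N\to u$ in $L^1(\Omega\times Q)$, and by uniqueness the whole sequence converges. The $L^p$ bound follows from item 4, Fatou's lemma and path continuity.

**Additive noise.** Subtract the identities (5) for two solutions, with $\varphi=\theta_R$, and let $R\to\infty$. The stochastic integrand $\int\sigma\,(\theta_R(u_1)-\theta_R(u_2))\,d\mu_t$ tends to $0$ in $L^2$. The other error terms are at most $C(e_R^1+e_R^2)$. Hence $\int(u_1-u_2)\,d\mu_t$ is almost surely constant.

We finish by the Crandall–Tartar argument. Let $\hat u$ be the solution starting from $u_{1,0}\vee u_{2,0}$. By comparison $\hat u\ge u_1,u_2$, so
$$D(t)\le\int(\hat u-u_2)\,d\mu_t=D(0).\qquad∎$$

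## 5. Proof of Theorem 2(a)

In this section and the next, $\sigma$ is additive and bounded in $C^3(M;\ell^2)$. Put $w(t)=\int_0^{t\wedge T}\sigma\,dW$. The Burkholder–Davis–Gundy inequality and Sobolev embedding show that $w$ has continuous paths in $C^2(M)$. They also give
$$\mathbb E\Big[\sup_{\tau\le t\le\tau+h}\|w(t)-w(\tau)\|_{C^1}\,\Big|\,\mathcal F_\tau\Big]\le C_0\sqrt h \tag{14}$$
for bounded stopping times $\tau$ and $\mathcal F_\tau$-measurable $h\in(0,1]$.

**Lemma 6 (pathwise barriers).** *Almost surely, the following holds for all $s<t$, all $z$ and all $\phi$ as below. Let $z\in C([s,t];C^2(M))$ with $z-w\in C^1([s,t]\times M)$. Let $0\le\phi\in C^\infty(M)$ satisfy $a\cdot\nabla\phi=0$ on $[s,t]\times M\times\mathbb R$. Suppose that*
$$\mathcal Rz:=\partial_t(z-w)+a(z)\cdot\nabla z-b(z)\ge0 .$$
*If $u(s)\le z(s)$ a.e. on $\{\phi>0\}$, then $u(t)\le z(t)$ a.e. on $\{\phi>0\}$. The same holds with these three inequalities reversed.*

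*Proof.* Fix a subsequence along which $u^N(r)\to u(r)$ in $L^1(M)$ for a.e. $r$, and $u^N\to u$ in $L^1(Q)$, almost surely. Let $N>\|z\|_\infty$. By (11) and (13), $y=u^N-z$ satisfies, pathwise,
$$\partial_t(Jy)+\operatorname{div}\big(J(F^N(u^N)-F^N(z))\big)=N^{-1}\operatorname{div}\big(J\nabla(y+z)\big)-J\,\mathcal Rz .$$
Test with $\phi\min(y^+/\eta,1)$ and let $\eta\to0$. The flux term containing $\nabla\phi$ vanishes. The other flux term is at most $C_N\int_{\{0<y<\eta\}}|\nabla y|$, which tends to $0$. So for $s\le s'<t'\le t$,
$$\Big[\int y^+\phi\,d\mu_r\Big]_{r=s'}^{r=t'}\le N^{-1}\int_s^t\!\!\int\big(y^+|\operatorname{div}_r\nabla\phi|+\phi\,|\operatorname{div}_r\nabla z|\big)\,d\mu_r\,dr .$$
Let $N\to\infty$ for a.e. $s',t'$, and then use the continuity of $u$. The reversed statement is proved in the same way. ∎

We may enlarge $A$ so that $A(r)\ge\max(4C_0^2,L^2)(1+r)^2$. By Cauchy's condensation test this preserves $\int A^{-1/2}=\infty$, because $\sum x_k=\infty$ implies $\sum\min(x_k,c)=\infty$ for $x_k\ge0$ and $c>0$.

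Set $\tau_0=0$ and $U_0=\|u_0\|_\infty$. Define recursively
$$h_i=\frac1{A(U_i+3)},\qquad\tau_{i+1}=(\tau_i+h_i)\wedge\inf\{t>\tau_i:\|w(t)-w(\tau_i)\|_{C^1}\ge1\},$$
$$o_i=\sup_{\tau_i\le t\le\tau_{i+1}}\|w(t)-w(\tau_i)\|_{C^1}\le1,\qquad U_{i+1}=U_i+2o_i+\sqrt{h_i}.$$

We claim that $\|u(t)\|_\infty\le U_i$ for $t\le\tau_i\wedge T$. Assume this for $i$. On $[\tau_i,\tau_{i+1}\wedge T]$ consider
$$z^\pm=w(t)-w(\tau_i)\pm\Big(U_i+\big(o_i/h_i+h_i^{-1/2}\big)(t-\tau_i)\Big).$$
Then $|z^\pm|\le U_{i+1}\le U_i+3$. Hence $|a(z^\pm)\cdot\nabla z^\pm|\le o_i/h_i$ and $|b(z^\pm)|\le h_i^{-1/2}$, so $\pm\mathcal Rz^\pm\ge0$. Lemma 6 with $\phi=1$ proves the claim for $i+1$.

By (14), $\mathbb E[o_i\mid\mathcal F_{\tau_i}]\le C_0\sqrt{h_i}\le\frac12$. If $\tau_{i+1}<\tau_i+h_i$, then $o_i=1$. So Markov's inequality gives
$$\mathbb E[\tau_{i+1}-\tau_i\mid\mathcal F_{\tau_i}]\ge h_i/2 .$$
Put $H(r)=\int_0^rA(s+3)^{-1/2}ds$. Then $H(U_{i+1})-H(U_i)\le\sqrt{h_i}\,(2o_i+\sqrt{h_i})$, and therefore
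$$\mathbb E\big[H(U_{i+1})-H(U_i)\mid\mathcal F_{\tau_i}\big]\le(4C_0+2)\,\mathbb E\big[\tau_{i+1}-\tau_i\mid\mathcal F_{\tau_i}\big].$$
Let $\iota=\inf\{i:\tau_i\ge T\}$, and put $U_\infty=\lim U_i$. Summing over $i<\iota$ gives
$$\mathbb EH(U_\iota)\le H(U_0)+(4C_0+2)(T+1).$$
Since $H(\infty)=\infty$, we get $U_\iota<\infty$ almost surely. This forces $\iota<\infty$, because each earlier increment of $U_i$ is at least $A(U_\iota+3)^{-1/2}$. Hence $\sup_{t\le T}\|u(t)\|_\infty\le U_\iota<\infty$. ∎

## 6. Proof of Theorem 2(b)

We build a flow in which different thin strips follow all possible sign patterns, so that one strip matches the Brownian increments. Blow-up through exceptional trajectories also occurs for stochastic flows; see Li–Scheutzow [LS].

Let $\Gamma\subset\mathbb R^3$ be a smooth closed surface containing $[-2,2]^2\times\{0\}$. Take $M=\Gamma$, $J=1$ and $\sigma=x_1$, so that $w=x_1W_t$. The flux will be divergence free, so $b=0$.

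Fix a nonzero $\beta\in C_c^\infty((0,1);[0,\frac12])$. Fix also $\varsigma\in C_c^\infty(-1,1)$ with $\varsigma(y)=y$ for $|y|\le\frac12$. The constants below depend only on $\Gamma$, $\beta$ and $\varsigma$.

**One stage.** Let a rectangle $\mathcal C=(-l,l)\times I\subset(-2,2)^2$ be given, with $1<l'<l$. Let $t_*$ be a starting time, $\tau>0$ a step, and $P\ge1$ an integer. For $0\le i<P$ and $s\in\{\pm1\}^P$ put
$$\beta_i(t)=\beta\Big(\frac{t-t_*}\tau-i\Big),\qquad\alpha=1-\sum_i\beta_i,\qquad\gamma_s=\sum_is_i\beta_i .$$
Then $\frac12\le\alpha\le1$ and $|\gamma_s|=1-\alpha$.

Choose $\phi_0\in C_c^\infty((-l,l);[0,1])$ equal to $1$ on $[-l',l']$. Choose $2^P$ disjoint intervals $[y_s-h,y_s+h]\subset I$. Define
$$\Psi=\sum_s\phi_0(x_1)\Big[\gamma_s'+\frac{\alpha'}\alpha(x_1-\gamma_s)\Big]\,h\,\varsigma\Big(\frac{x_2-y_s}h\Big),\qquad V=(\partial_2\Psi,-\partial_1\Psi).$$
The field $V$ is smooth, divergence free and compactly supported in $(t_*,t_*+P\tau)\times\mathcal C$. Taking $h$ so small that $h(1+\|\phi_0'\|_\infty)\le1$, we get $|V|\le C_1/\tau$.

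Call the rectangles $\mathcal C_s=(-l',l')\times(y_s-h/4,y_s+h/4)$ the *children* of $\mathcal C$. The trajectory of $V$ starting from $x\in\mathcal C_s$ is
$$X(t,x)=\Big(\alpha x_1+\gamma_s,\ y_s+\frac{x_2-y_s}\alpha\Big). \tag{15}$$
Indeed, this curve stays where $\phi_0=1$ and $\varsigma$ is the identity, and differentiation verifies the equation. It returns to $x$ at time $t_*+P\tau$.

Let $O_i$ be the oscillation of $W$ on the $i$-th step, and let $N_i=\int\beta_i\,dW$. The pairs $(O_i,N_i)/\sqrt\tau$ are independent, with a fixed law having finite second moments. Also $\int_{t_*}^{t_*+P\tau}\alpha\,dW$ has variance at most $P\tau$.

For a $C^1$ curve $X$ in $\Gamma$ with speed at most $C_1/\tau$, define $\int X_1\,dW$ pathwise by integration by parts. Doing this on each step gives
$$\Big|\int_{t_*}^tX_1\,dW\Big|\le C\sum_iO_i\qquad(t_*\le t\le t_*+P\tau).$$
By Chebyshev's inequality there are constants $c,C_2>0$ such that, outside an event of probability at most $C/P$,
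$$\sup_{X,t}\Big|\int_{t_*}^tX_1\,dW\Big|\le C_2P\sqrt\tau,\qquad\sum_i|N_i|-2\Big|\int_{t_*}^{t_*+P\tau}\alpha\,dW\Big|\ge cP\sqrt\tau. \tag{16}$$

**The flux.** Put $\vartheta=1+c/(4C_2)$. For large $R_0$ define
$$R_k=\vartheta^kR_0,\qquad\tau_k=\frac{C_1}{A(R_k/4)},\qquad P_k=\Big\lfloor\frac{R_k}{2C_2\sqrt{\tau_k}}\Big\rfloor,\qquad t_k=\sum_{j<k}P_j\tau_j .$$
Since $\tau_k\le C_1$, for large $R_0$ we have
$$\frac{R_k}{4C_2}\le P_k\sqrt{\tau_k}\le \frac{R_k}{2C_2},\qquad\sum_k\frac1{P_k}\le \frac C{R_0}.$$
By monotonicity of $A$,
$$\sum_kP_k\tau_k\le C\sum_k\frac{R_k}{\sqrt{A(R_k/4)}}\le C\int_{R_0/(4\vartheta)}^\infty A^{-1/2}.$$
Choose $R_0$ so large that $\sup_kt_k<T$ and that, with probability at least $1-\delta$, (16) holds at all stages $(t_k,\tau_k,P_k)$.

Start with the rectangle $(-2,2)^2$ as generation $0$. At stage $k$, apply the construction to every rectangle of generation $k$, with $l=1+2^{-k}$ and $l'=1+2^{-k-1}$. The children form generation $k+1$. Let $V_k$ be the sum of these finitely many fields, which have disjoint supports.

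Take a smooth $\eta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Set
$$a(t,x,\xi)=\sum_k\eta(\xi/R_k)\,V_k(t,x),\qquad F=\int_0^\xi a\,d\xi',\qquad u_0=R_0 .$$
The sum is locally finite in $\xi$, so $F$ is smooth and divergence free. The fields $V_k$ have disjoint time supports and satisfy $|V_k|\le A(R_k/4)$. Hence $|a|\le A(|\xi|)$. Theorem 1 gives a unique solution $u$.

**Growth.** Work on the event where (16) holds at every stage. We show by induction that $u(t_k)\ge R_k$ a.e. on some rectangle $\mathcal C$ of generation $k$. This is clear for $k=0$.

Assume it for $k$. Let $X$ be the flow of $V_k$ on $\Gamma$, started at time $t_k$. Define $z$ on $[t_k,t_{k+1}]\times\Gamma$ by
$$z(t,X(t,x))=R_k+\int_{t_k}^tX_1(r,x)\,dW_r .$$
Integration by parts gives
$$(z-w)(t,X(t,x))=R_k-x_1W_{t_k}-\int_{t_k}^t\dot X_1W_r\,dr .$$
So $z$ has the regularity required in Lemma 6, and $\partial_t(z-w)+V_k\cdot\nabla z=0$. By (16), $z\ge R_k/2$. Thus $a(z)=V_k$ and $\mathcal Rz=0$.

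Take $0\le\phi\in C_c^\infty(\mathcal C)$ equal to $1$ near the children of $\mathcal C$ and near the spatial support of $V_k$ in $\mathcal C$. Then $a\cdot\nabla\phi=0$ during this stage. Lemma 6 gives $u(t_{k+1})\ge z(t_{k+1})$ on the children.

Choose the child with $s_i=\operatorname{sign}N_i$. There, (15) and (16) give
$$z(t_{k+1},x)=R_k+x_1\int_{t_k}^{t_{k+1}}\alpha\,dW+\sum_i|N_i|\ge R_k+cP_k\sqrt{\tau_k}\ge R_{k+1}.$$
This completes the induction.

By continuity in $L^1$, we have $\|u\|_{L^\infty(Q)}\ge\|u(t_k)\|_\infty\ge R_k$ for every $k$. So $u\notin L^\infty(Q)$ with probability at least $1-\delta$. ∎
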